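\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\bpf}[1][Proof]{{\noindent{\sc #1: }}}
\newcommand{\epf}{{\hfill$\square$}\medskip}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\rd}{\mathrm d}
\newcommand{\re}{\mathrm e}
\newcommand{\ri}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\fql}{f_{\mathrm{QL}}}
\newcommand{\Dql}{D_{\mathrm{QL}}}
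\DeclareMathOperator{\RE}{Re}

\title{Failure of quasilinear diffusion for a beam\\
in a self-consistent stochastic acceleration field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A warm beam is coupled, without collisions or external noise, to a broad Gaussian spectrum of one-dimensional waves with a common group velocity. We compute the leading effect of the feedback of the particles on their mean velocity distribution, in the strongly nonlinear regime where trajectories become chaotic long before the waves grow. This effect is $\kappa$ times the one predicted by the quasilinear equations, where $\kappa=4\sum_{n\ge1}J_n(n)^2/n=1.668\ldots$ The result holds up to the diffusion time of the beam, as long as the growth exponent is below a negative power of the logarithm of the beam width. Mode coupling therefore reaches the macroscopic level, as Laval and Pesme argued, and quasilinear theory is not accurate to any power of its small parameter. The proof rests on a bound for phase-space clumps which is stable under adapted perturbations of the field.
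\end{abstract}

\section{Introduction}

Much of the kinetic theory of plasma turbulence starts from a particle with Hamiltonian
\begin{equation}\label{ham}
 H=\frac{p^2}{2}+\sum_m A_m\cos(k_mq-\omega_mt-\varphi_m),
\end{equation}
where the phases are random. When the field is prescribed, the velocity is known to diffuse in several limits \cite{KP,PV,BB}. Elskens and Pardoux \cite{EP} treated Gaussian waves with a single wavenumber, so that all particles are driven by the same two Wiener processes. They showed that the velocities nevertheless become independent Brownian motions. Other laws for the amplitudes are covered in \cite{E12}.

These results are a preparation for the self-consistent problem, in which a beam of such particles also drives the waves. Its classical description is the quasilinear system \cite{VVS,DP}. Each wave grows at the Landau rate of the current mean distribution, and this distribution diffuses at a rate proportional to the intensity of the resonant wave. Whether this is correct once the particle motion is chaotic has been disputed since 1979 \cite{ALP,LP99,EE}.

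The dispute involves two questions. First, nearby particles receive nearly the same kicks, so the beam breaks into clumps. Does the radiation of these clumps have a macroscopic effect, or does the asymptotic independence of the particles make it negligible? Second, a tiny change of the field soon changes every trajectory completely. How can any computation of the feedback be justified over many Lyapunov times?

We answer both questions for waves with a common group velocity. The leading effect of the feedback on the beam distribution is not the quasilinear one: it is larger by the factor
\begin{equation}\label{kappa}
 \kappa=4\sum_{n\ge1}\frac{J_n(n)^2}{n}=1.668\ldots,
\end{equation}
where $J_n$ is the Bessel function. The first two terms of the series already give $\kappa>1$. The dynamics is collisionless, and only the initial waves are random. We know of no earlier rigorous determination of the feedback for such a system in the chaotic regime.

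The result has one important restriction. The growth exponent of the waves must tend to zero, although only like a power of $1/\log M$, where $M$ is the width of the beam. We do not treat an amplification of order one.

Sections \ref{back} and \ref{main} describe the model and state the results. The central one is Theorem \ref{corr}, which gives the correlation of the density at two points of a wave characteristic. Section \ref{time} exhibits a filtration to which the self-consistent field is adapted. Section \ref{twopoint} studies the generator of the relative motion of two particles, which is the diffusion at the heart of \cite{EP}. The main difficulty is handled in Sections \ref{windows} and \ref{clumps}: the distribution function has large fluctuations at very fine scales, and we must show that the feedback cannot bring them back to the scale at which they radiate. Section \ref{proofs} completes the proofs, and Section \ref{persp} discusses what remains open.

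\section{Physical background}\label{back}

The usual setting for the problem is the Vlasov--wave system \cite{EE,BEEB}, the mean-field limit \cite{FE} of a Hamiltonian for particles and harmonic oscillators. We write it with a constant coupling $\beta>0$:
\begin{equation}\label{VW}
\begin{gathered}
 \partial_tf+p\,\partial_yf+\RE\Big(\sum_{|m|\le n}z_m\re^{\ri(k_my-\omega_mt)}\Big)\partial_pf=0,\\
 \dot z_m=-\frac{\beta}{N\ell}\int_0^{N\ell}\!\!\int_\RR f\,\re^{-\ri(k_my-\omega_mt)}\,\rd p\,\rd y,
 \qquad \omega_m=\frac{2\pi m}{\ell},\quad k_m=1+\frac{\omega_m}{N}.
\end{gathered}
\end{equation}
Here $N$ and $\ell/2\pi$ are positive integers and $y\in\RR/N\ell\ZZ$. In the coordinate $y-Nt$ all waves have the same frequency, like Langmuir waves in a cold plasma, and the beam has mean speed close to $N$. For large $N$ the dispersion relation is the one studied in \cite{EP}.

When the beam is narrow compared with its speed, the phase $q=y\in\TT=\RR/2\pi\ZZ$ and the slow position $x=y/N$ become separate variables. With $\rd z=\rd q\,\rd p/2\pi$, one obtains
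\begin{equation}\label{env}
 \partial_tf+p\,\partial_qf+\RE(A\re^{\ri q})\,\partial_pf=0,\qquad
 (\partial_t+\partial_x)A=-\beta\rho,\qquad
 \rho=\int f\re^{-\ri q}\,\rd z,
\end{equation}
for $f(t,x,q,p)$ and the envelope $A(t,x)=\sum z_m\re^{\ri\omega_m(x-t)}$. This passage is justified in the Appendix. Equations of the same form describe the free-electron laser \cite{BMP}.

As in \cite{EP}, the initial amplitudes are independent complex Gaussian variables with a flat spectrum, here $\EE|z_m(0)|^2=2/\ell$. For $n=\infty$ the initial envelope is then a white noise. The initial beam is uniform in space:
\[
 f_0(p)=M\,F(p/M),\qquad F\in C_c^\infty(\RR),\quad F\ge0,\quad F\not\equiv0.
\]
The linearized equations give a wave of phase velocity $p$ the growth rate $\frac\pi2\beta f_0'(p)$. The quasilinear system is therefore
\begin{equation}\label{QL}
 \partial_t\fql=\partial_p(\Dql\,\partial_p\fql),\qquad
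 \partial_t\Dql=\pi\beta\,\Dql\,\partial_p\fql,\qquad
 \fql(0)=f_0,\quad \Dql(0)=\tfrac12 .
\end{equation}

There are four time scales. The field seen by the beam has correlation time $1/M$. Trajectories depart from free flight after a time of order $1$. The waves grow in a time $1/\beta$, and the beam diffuses across its width in a time $M^2$. The usual conditions for \eqref{QL} hold when $M\to\infty$ and $\beta\lesssim M^{-2}$. Since then $\beta\ll1$, this is the strongly nonlinear regime.

Adam, Laval and Pesme \cite{ALP} observed that mode coupling is not small in this regime. Building on the clumps of Dupree \cite{Dupree}, Laval and Pesme \cite{LP84} proposed a ``turbulent trapping'' closure, which predicts enhanced growth and diffusion. Liang and Diamond \cite{LD} argued against the enhancement, and an experiment \cite{TDM} found mode coupling without detecting it. Escande and Elskens \cite{EE08} showed that the feedback is negligible on a broad plateau. The simulations of \cite{BEEB} support quasilinear theory in the chaotic regime, while those of \cite{CS} show an enhanced flux. The limit theorems of \cite{BB,BB2} with nonzero diffusion concern prescribed fields.

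The physical mechanism found below is that of \cite{Dupree,LP84}. To our recollection, the Bessel series \eqref{kappa} also appears in the turbulent trapping literature \cite{LP84,LD}, and we claim no novelty for the constant. What is new is the proof, without any closure, that it governs the actual dynamics.

\section{Main results}\label{main}

Let $W$ be a two-sided complex Wiener process with independent standard real and imaginary parts. We solve \eqref{env} for $x\in\RR$, with $f(0)=f_0$ and $A(0,x)=\dot W(-x)$. This means that $f$ is transported along characteristics and that
\[
 A(t,x)=\dot W(t-x)+\delta(t,x),\qquad \delta(t,x)=-\beta\int_0^t\rho(t-r,x-r)\,\rd r .
\]
By Proposition \ref{exist} there is a unique solution. It is stationary in $x$, with a finite range of dependence, so expectations are also almost sure spatial averages. Write $\la u,v\ra=\int uv\,\rd z$. Let $g$ be the mean distribution without feedback:
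\[
 \partial_tg=\tfrac12\partial_p^2g,\qquad g(0)=f_0 .
\]

\begin{theorem}\label{thm}
Let $\Phi$ be a smooth real function whose derivatives of every positive order are bounded, and put $\varphi(p)=\Phi(p/M)$. There are constants $C$ and $M_0$, depending only on $F$ and $\Phi$, such that if $M\ge M_0$ and
\begin{equation}\label{range}
 0<\beta\le M^{-2},\qquad (\log M)^{400}\le t\le M^2,\qquad \beta t\le(\log M)^{-400},
\end{equation}
then
\begin{equation}\label{mainest}
 \Big|\,\EE\la f(t,x)-g(t),\varphi\ra-\kappa\,\la\fql(t)-g(t),\varphi\ra\Big|\le \frac{C\beta t^2}{\log M}.
\end{equation}
For $\Phi(P)=P$ one has $\la\fql(t)-g(t),\varphi\ra\le-\beta t^2/C$. Hence the momentum lost by the beam is $\kappa+O(1/\log M)$ times its quasilinear value.
\end{theorem}

The exponent $400$ is not optimized. Two cases deserve mention. If $\beta\le M^{-2}(\log M)^{-400}$, we may take $t=M^2$, so the theorem covers the macroscopic spreading of the beam. If $\beta=M^{-2}$, which is the standard quasilinear scaling, take $t=M^2(\log M)^{-400}$. The mean velocity of the beam, in units of its width, then differs from the quasilinear prediction by at least $c(\log M)^{-800}$. No error bound of the form $M^{-\alpha}$ can therefore hold for \eqref{QL}.

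\begin{corollary}\label{cor}
Assume \eqref{range}, let $\Phi$ also be bounded, and let $\ell\ge t$. Then \eqref{mainest}, with a larger constant, holds for the spatial average of the solution of the Vlasov--wave system \eqref{VW}, provided $n$ is large enough and then $N$ is large enough.
\end{corollary}

Theorem \ref{thm} will follow from a statement on density fluctuations. Let $\psi(s,p)$ be a real function such that
\begin{equation}\label{psi}
 |\partial_s^i\partial_p^k\psi|\le C_\psi M^{-2i-k}\qquad(i\le1,\ k\le3),
\end{equation}
and put $\rho_\psi(s,x)=\la f(s,x),\psi(s)\re^{-\ri q}\ra$.

\begin{theorem}\label{corr}
Assume \eqref{range} and \eqref{psi}. Uniformly for $0\le b\le t$,
\[
 \RE\,\EE\int_b^t\rho(s-b,-b)\,\overline{\rho_\psi(s,0)}\,\rd s
 =\frac{\pi\kappa}{2}\int_b^t\!\!\int_\RR\psi(s)\,\partial_pg(s)\,\partial_pg(s-b)\,\rd p\,\rd s
 +O\Big(\frac{tM}{\log M}\Big).
\]
\end{theorem}

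Linear response gives the same formula with $1$ in place of $\kappa$.

From now on $M$ is large, and constants depend only on $F$, $\Phi$ and $C_\psi$. We set
\[
 L=\log M,\qquad h=\sigma=L^{-2},\qquad K=L^{30},\qquad \eps=L^{-300},\qquad
 \varpi(p)=(1+p^2/M^2)^{-1}.
\]
An event is \emph{overwhelming} if its complement has probability $O(M^{-B})$ for every $B$, uniformly in all other parameters.

\section{A change of time variable}\label{time}

Put $a=-x$ and $s=t-x$, and write $f^a(s)$, $\rho^a(s)$, $\delta^a(s)$ for the unknowns, defined for $s\ge a$. We call $f^a$ the \emph{slice} $a$. It starts from $f_0$ at time $s=a$ and is transported by
\begin{equation}\label{char}
 \rd q=p\,\rd s,\qquad \rd p=\RE(\re^{\ri q}\rd Z),\qquad
 \rd Z=\rd W+\delta^a\rd s,\qquad \delta^a(s)=-\beta\int_a^s\rho^b(s)\,\rd b .
\end{equation}
All slices are thus driven by the same Wiener process, and each one also feels the radiation of the younger ones.

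The characteristics can be defined path by path, as in \cite{Sus}. Given a continuous $Z$, a starting time $s_0$ and $j\in\ZZ$, put $Z_j(s)=\int_{s_0}^s\re^{\ri js'}\rd Z(s')$, defined by integration by parts. In the variables $\tilde q=q-js$ and $\tilde p=p-j-\RE(Z_j\re^{\ri\tilde q})$, the motion obeys the ordinary differential equation
\begin{equation}\label{ode}
 \dot{\tilde q}=\tilde p+\RE(Z_j\re^{\ri\tilde q}),\qquad
 \dot{\tilde p}=-\RE(\ri Z_j\re^{\ri\tilde q})\,\dot{\tilde q}.
\end{equation}
This gives a smooth area-preserving flow $\Xi_s$, which depends continuously on $Z$. Since $q$ is $C^1$, it solves \eqref{char} in the It\^o sense when $\delta^a$ is adapted.

\begin{proposition}\label{exist}
System \eqref{char} has a unique solution with $\delta$ continuous. The variables $f^a(s)$ and $\delta^a(s)$ are functions of the increments of $W$ on $[a,s]$, and the law of the solution is invariant under joint translations of $a$ and $s$.
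\end{proposition}
\bpf Work on a triangle $a_0\le a\le s\le s_1$. Always $|\rho|\le\|f_0\|_{L^1}$, hence $|\delta|\le\beta(s_1-a_0)\|f_0\|_{L^1}$. For two continuous fields $\delta,\delta'$ with this bound, \eqref{ode} with $j=0$ and Gronwall's lemma give
\[
 |\rho^b[\delta](s)-\rho^b[\delta'](s)|\le C\int_b^s|\delta^b-\delta'^b|\,\rd s',
\]
where $C$ depends on the path $W$ and on the parameters. So the Picard iteration converges and the solution is unique. Every iterate has the stated properties. \epf

Under \eqref{range} we only need the triangle $0\le a\le s\le t$, where $|\rho|+|\delta|\lesssim M^2$. The field has many frequencies, and its pointwise size is not relevant. For an interval $I$ we use instead
\[
 \|\rd Z\|_I=\sup_{I'\subset I}\ \sup_{|\omega|\le M^6}\Big|\int_{I'}\re^{\ri\omega s}\rd Z(s)\Big|,
\]
where $I'$ ranges over subintervals. We write $\|\delta\|_I$ for $\|\delta\,\rd s\|_I$.

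\begin{lemma}\label{flow}
There is $\eps_0>0$ with the following properties.
\begin{enumerate}
\item[(i)] Let $|I|\le1$ and $\|\rd Z\|_I\le2\eps_0$. On $\{|p|\le3M^3\}$ and during $I$, the flow changes $p$ by at most $1/2$, and the derivatives of $\Xi_s$ and $\Xi_s^{-1}$ of orders $1$ to $4$ are bounded. Two such flows differ by $O(\|\rd Z-\rd Z'\|_I)$ in $C^3$.
\item[(ii)] For such a flow, $\int(\zeta\circ\Xi_s-\zeta)\,\rd z=0$ whenever $\zeta(p)$ is smooth and $\zeta'$ is supported in $\{|p|\le2M^3\}$.
\item[(iii)] The event $\cW$ that $\|\rd W\|_{[nh,(n+1)h]}\le\eps_0$ for all integers $0\le n\le t/h$ is overwhelming.
\end{enumerate}
\end{lemma}
\bpf For (i), use \eqref{ode} with $j$ the integer nearest to the initial $p$. The right side is smooth in $(\tilde q,\tilde p)$ and polynomial in $Z_j,\bar Z_j$, and $|Z_j|\le2\eps_0$. Gronwall's lemma gives all the claims.

For (ii), let $Z$ be smooth. By area preservation the time derivative of the integral is $\int\zeta'(p)\RE(\re^{\ri q}\dot Z)\,\rd z=0$. The general case follows by approximation.

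For (iii), fix $\omega$ and $n$. The supremum over $I'$ exceeds $\eps_0/2$ with probability $O(\re^{-c/h})=O(\re^{-cL^2})$. Integration by parts shows that the moduli of the integrals are Lipschitz in $\omega$, with constant $O(M^6)$ times the oscillation of $W$. A union bound over $n$ and over a grid of mesh $M^{-7}$ in $\omega$ concludes. \epf

\section{Qualitative properties of the two-point generator}\label{twopoint}

When $\delta=0$, a transported function satisfies the It\^o equation
\begin{equation}\label{spde}
 \rd u=\cA u\,\rd s-\partial_pu\,\rd B,\qquad
 \cA=-p\,\partial_q+\tfrac12\partial_p^2,\qquad \rd B=\RE(\re^{\ri q}\rd W).
\end{equation}
For $\xi=(k,\eta)\in\ZZ\times\RR$, let $\hat u(\xi)=\la u,\re^{-\ri kq-\ri\eta p}\ra$ and $\la\xi\ra=(1+|\xi|^2)^{1/2}$. For a real even function $m(\xi)$, let $m(D)$ be the corresponding Fourier multiplier, and put
\[
 m^\sharp(k,\eta)=\tfrac12\big(m(k+1,\eta)+m(k-1,\eta)\big).
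\]
Since $\rd W\rd\bar W=2\,\rd s$ and $(\rd W)^2=0$, we have the covariation rule
\[
 \la m(D)(u\,\rd B),v\,\rd B\ra=\la m^\sharp(D)u,v\ra\,\rd s .
\]
For two solutions of \eqref{spde}, the drift of $\la m(D)u,v\ra$ is therefore
\begin{equation}\label{drift}
 \la m(D)\cA u,v\ra+\la m(D)u,\cA v\ra+\la m^\sharp(D)\partial_pu,\partial_pv\ra=\la(\cL m)(D)u,v\ra,
\end{equation}
where
\[
 \cL m=-k\,\partial_\eta m+\eta^2(m^\sharp-m).
\]
In physical variables this is the operator $p\,\partial_q+(1-\cos q)\partial_p^2$, which generates the relative motion studied in \cite{EP}. We need a Lyapunov function and a Green function for it.

The first lemma expresses mixing through a Sobolev norm of small negative order. This is a familiar point of view for passive scalars \cite{BBPS,GY,LTZ}, and its stability under perturbations has recently been studied on its own \cite{ACF}. We need an explicit version, and we use none of these results. Put $\mu(\xi)=|\xi|^2/\la\xi\ra^2$.

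\begin{lemma}\label{lyap}
There is an even polynomial $\Pi\asymp\la\xi\ra^4$ on $\RR^2$ such that, for $\sigma$ small, $w=\Pi^{-\sigma}$ satisfies
\begin{equation}\label{wprop}
 \cL w\le-c\,\sigma\mu w,\qquad |w(k\pm1,\eta)-w(k,\eta)|\lesssim\sigma w(k,\eta)/\la\xi\ra .
\end{equation}
The norm $\|u\|_w=\la w(D)u,u\ra^{1/2}$ is equivalent to that of $H^{-2\sigma}$. If $\Psi$ is a diffeomorphism of $\TT\times\RR$ with $\|\Psi-\mathrm{id}\|_{C^3}\lesssim\eps$, then $\|u\circ\Psi^{-1}\|_w\le(1+C\eps)\|u\|_w$. All constants are independent of $\sigma$.
\end{lemma}
\bpf Consider first $\cL_0=-k\partial_\eta+\frac12\eta^2\partial_k^2$ on $\RR^2$. Let $\alpha=4^{-1/3}$ and
\[
 Q=(k-\alpha\eta)^2+\alpha^2\eta^2,\qquad Q_1=(k-\alpha\eta)^2-\alpha^2\eta^2,\qquad
 \nu=\frac{Q_1}{1+Q},\qquad \mu_0=\frac{Q}{1+Q}.
\]
Direct computation gives $\cL_0Q=2\alpha Q$ and
\[
 \cL_0\log(1+Q)=2\alpha\Big(\nu^2+\frac{\mu_0}{1+Q}\Big).
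\]
We have $|\nu|\le1$ and $|\cL_0\nu|\lesssim\mu_0$. Hence, for small $\gamma>0$,
\[
 \cL_0\log(1+\gamma\nu^2)\ge\tfrac\gamma2\eta^2(\partial_k\nu)^2-C\gamma|\nu|\mu_0 .
\]
On each of the two lines where $Q_1=0$, the quantity $|\eta\,\partial_kQ_1|/Q$ equals $1/\alpha$. Comparing with the homogeneous limit at infinity, we get
\[
 \nu^2+\frac{\mu_0}{1+Q}+\eta^2(\partial_k\nu)^2\ge c\mu_0 .
\]
So $\Pi_1=(1+Q)^2+\gamma Q_1^2$ satisfies $\cL_0\log\Pi_1\ge(c\gamma-C\gamma^2)\mu_0$. Fix $\gamma$ so that this constant is positive.

Now put $\Pi(\xi)=\Pi_1(\xi/\Lambda)$. As $\cL_0$ is invariant under dilations,
\[
 \cL_0\log\Pi\ge\frac{c\,|\xi|^2}{\Lambda^2+|\xi|^2},\qquad
 |(\cL-\cL_0)\log\Pi|\lesssim\frac{\eta^2}{(\Lambda^2+|\xi|^2)^2},
\]
uniformly in $\Lambda\ge1$. Fixing $\Lambda$ large gives $\cL\log\Pi\ge c\mu$. Since $|\nabla\log\Pi|\lesssim\la\xi\ra^{-1}$, we have $\cL w=-\sigma w\,(\cL\log\Pi+O(\sigma\mu))$, and \eqref{wprop} follows.

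The norm with weight $\Pi$ is an $H^2$ norm given by a differential operator. By the chain rule, composition with $\Psi^{\pm1}$ and multiplication by its Jacobian have norm $1+O(\eps)$ for it. By duality the same holds for the weight $\Pi^{-1}$, and it also holds in $L^2$. Complex interpolation between the weights $1$ and $\Pi^{-1}$ gives the last claim. \epf

The Green function is explicit. For $\eta\ne0$ define
\begin{equation}\label{V}
 V(k,\eta)=\sum_{n\ge1}\frac{2J_n(n)}{n}\,J_{n-k\,\mathrm{sgn}\,\eta}(n)\,\exp\Big(-\frac{|\eta|^3}{3n}\Big).
\end{equation}

\begin{lemma}\label{green}
The function $V$ is even and satisfies
\begin{equation}\label{Vbound}
 |V|+|V^\sharp|\lesssim(1+\eta^2+|k|^{2/3})^{-1},\qquad V^\sharp(0,\eta)=V(0,\eta)=\tfrac\kappa2+O(|\eta|).
\end{equation}
For real Schwartz functions $u,v$, the left side of \eqref{drift} with $m=V$ equals
\[
 -\frac1\pi\RE\big(\hat u(1,0)\,\overline{\hat v(1,0)}\big).
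\]
\end{lemma}
\bpf For integer $i$, $J_i(n)=\frac1{2\pi}\int_0^{2\pi}\cos(iq-n\sin q)\,\rd q$. Van der Corput's lemma gives $|J_i(n)|\lesssim n^{-1/3}$, uniformly in $i$. Hence $|V|\lesssim\sum n^{-5/3}\re^{-|\eta|^3/3n}\lesssim(1+\eta^2)^{-1}$. For $n\le|k|/3$, the index $i=n\mp k$ satisfies $|i|\ge2|k|/3\ge2n$, so
\[
 |J_i(n)|\le(n/2)^{|i|}/|i|!\le(\re/4)^{2|k|/3}.
\]
The terms with $n>|k|/3$ sum to $O(|k|^{-2/3})$. This proves the first bound.

The recurrence $J_{i+1}(n)+J_{i-1}(n)=(2i/n)J_i(n)$ shows that each term of \eqref{V} is annihilated by $\cL$ on $\{\eta\ne0\}$. In particular $V^\sharp(0,\eta)=V(0,\eta)$, and the expansion at $\eta=0$ is read from the series.

It remains to find the jump at $\eta=0$. Let $\vartheta=q-\sin q$, as in Kepler's equation. Integration by parts gives $\frac1\pi\int_0^{2\pi}\sin q\,\sin n\vartheta\,\rd\vartheta=2J_n(n)/n$. Thus
\[
 \sin q=\sum_{n\ge1}\frac{2J_n(n)}{n}\sin n\vartheta,
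\]
with uniform convergence. Also $J_{n-k}(n)-J_{n+k}(n)=\frac1\pi\int_0^{2\pi}\sin n\vartheta\,\sin kq\,\rd q$. Therefore
\[
 V(k,0+)-V(k,0-)=\frac1\pi\int_0^{2\pi}\sin q\,\sin kq\,\rd q=\mathbf 1_{k=1}-\mathbf 1_{k=-1}.
\]
So $\cL V$ is minus the sum of the unit masses at $(\pm1,0)$. The claim follows from Parseval's formula $\la V(D)u,v\ra=\frac1{2\pi}\sum_k\int V\hat u\,\overline{\hat v}\,\rd\eta$ and integration by parts on each half-line. \epf

\section{A decomposition of the evolution into short windows}\label{windows}

We first localize in velocity. Choose $\chi\in C_c^\infty(-1,1)$, $\chi\ge0$, such that the translates $\chi_j=\chi(p-j)$, $j\in\ZZ$, sum to $1$. Put $\zeta_j=\sum_{i\ge j}\chi_i$. Let $\tilde\chi_j$ be the translates of a cutoff which equals $1$ on $[-4,4]$ and is supported in $[-5,5]$. For a function $u$ define
\[
 c_j=\la u,\chi_j\ra,\qquad d_j=c_j-c_{j-1},\qquad u_j=\chi_j(u-c_j)+d_j\zeta_j .
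\]
On any bounded set, $u$ is a constant plus a finite sum of the pieces $u_j$. If $u$ has compact support, then $u=\sum u_j$.

We use two standard facts. The first is the localization of Sobolev norms,
\[
 \|u\|^2_{H^\alpha}\asymp\sum_j\|\chi_ju\|^2_{H^\alpha}\asymp\sum_j\|\tilde\chi_ju\|^2_{H^\alpha}\qquad(|\alpha|\le2).
\]
The second is Poincar\'e's inequality: for $-\frac18\le\alpha\le\frac12$ and a fixed $\chi^*\in C_c^\infty(-3,3)$,
\begin{equation}\label{poinc}
 \|\chi^*(p-j)(u-c_j)\|_{H^\alpha}+|d_j|\lesssim\|\tilde\chi_j\nabla u\|_{H^{\alpha-1}} .
\end{equation}
The size of the clumps of $u$ at velocity $j$ is measured by
\[
 o_j(u)=\|\tilde\chi_j\nabla u\|_{H^{-1-2\sigma}} .
\]
For a function $\phi(p)$, duality and an integration by parts in $q$ give
\begin{equation}\label{pair}
 |\la\partial_pu,\phi\ra|+|\la u,\re^{\ri q}\phi\ra|\lesssim\sum_jo_j(u)\,\|\phi\|_{C^2([j-1,j+1])}.
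\end{equation}
We call $u$ \emph{regular} if it is supported in $\{|p|\le M^3\}$ and $o_j(u)\le K\varpi(j)$ for all $j$.

Fix a slice $a\in[0,t]$ and drop its label. Its \emph{windows} are the intervals $[nh,(n+1)h]\cap[a,t]$ of positive length. A window $I$ is \emph{quiet} if $\|\rd W\|_I\le\eps_0$ and $\|\delta\|_I\le\eps$.

On a window $[s_0,s_1]$, let $\Xi_s$ be the true flow from $s_0$, and let $\Xi^0_s$ be the flow driven by $W$ alone. Define
\[
 \tilde f(s)=f(s_0)\circ(\Xi^0_s)^{-1}\quad(s_0\le s<s_1),\qquad \tilde f(s_1)=f(s_1).
\]
The process $\tilde f$ is adapted, and it solves \eqref{spde} inside each window. At $s_1$ it makes the jump
\[
 \Delta=\tilde f(s_1-)\circ\Psi^{-1}-\tilde f(s_1-),\qquad \Psi=\Xi_{s_1}\circ(\Xi^0_{s_1})^{-1}.
\]
We write $\tilde\rho$ and $\tilde\rho_\psi$ for its densities. On $\cW$, up to the end of the first window which is not quiet, $\tilde f$ is supported in $\{|p|\le M^3\}$. Indeed there are at most $M^2L^2+2$ windows, and Lemma \ref{flow} applies on each.

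\begin{lemma}\label{jump}
Suppose that a window and all earlier ones are quiet. Then the jump at its end is realized by a diffeomorphism which is $O(\eps)$-close to the identity in $C^3(\TT\times\RR)$. Moreover, for every smooth $\phi(q,p)$,
\begin{equation}\label{jumpest}
 |\la\Delta,\phi\ra|\lesssim\eps^{1/3}\sum_jo_j(\tilde f(s_1-))\,\|\tilde\chi_j\nabla\phi\|_{H^{-1/2}} .
\end{equation}
\end{lemma}
\bpf By Lemma \ref{flow}, $\Psi-\mathrm{id}=O(\eps)$ in $C^3$ on $\{|p|\le2M^3\}$. Cutting off $\Psi-\mathrm{id}$ away from the support of $\tilde f$ proves the first claim.

For the second, write $\la\Delta,\phi\ra=\sum_j\la\tilde f(s_1-),\phi_j\circ\Psi-\phi_j\ra$, where the $\phi_j$ are the pieces of $\phi$. Each function $\phi_j\circ\Psi-\phi_j$ is supported in $\{|p-j|\le2\}$. Its integral vanishes, by area preservation and Lemma \ref{flow}(ii). We may thus subtract from $\tilde f(s_1-)$ its local mean $c_j$.

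On functions supported near $p=j$, the map $u\mapsto u\circ\Psi-u$ is bounded on $L^2$ and on $H^1$, and has norm $O(\eps)$ from $H^1$ to $L^2$. By interpolation its norm from $H^{1/2}$ to $H^{1/8}$ is $O(\eps^{3/8})$. Also $\zeta_j\circ\Psi-\zeta_j=O(\eps)$ in $C^1$. Apply \eqref{poinc} to $\phi$ with $\alpha=\frac12$ and to $\tilde f$ with $\alpha=-\frac18$. \epf

The next lemma shows that a regular beam radiates little, and that $\tilde f$ radiates almost exactly like $f$.

\begin{lemma}\label{dens}
Let $I=[s_0,s_1]$ be an initial segment of a window. On the event that $f(s_0)$ is regular, $\|\rd W\|_I\le\eps_0$ and $\|\delta\|_I\le\eps$, we have
\[
 \|\rho\|_I\lesssim KL,\qquad \|\rho_\psi-\tilde\rho_\psi\|_{L^2(I)}\lesssim\eps KL\sqrt M .
\]
The expectation of $\|\tilde\rho_\psi\|^2_{L^2(I)}$ over this event is $O(K^2L^2M)$.
\end{lemma}
\bpf Let $u_j$ be the pieces of $f(s_0)$, and put $u_j(s)=u_j\circ\Xi_s^{-1}$. Outside $\{|p-j|\le2\}$ this function does not depend on $q$. For a smooth $\phi(p)$, integrating in $q$ first therefore gives
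\[
 \la u_j(s),\phi\,\re^{-\ri q}\ra=\la u_j,(\tilde\chi_j\phi\,\re^{-\ri q})\circ\Xi_s\ra .
\]
By \eqref{poinc} and Lemma \ref{flow}, this is $O(K\varpi(j)\|\tilde\chi_j\phi\|_{C^1})$. It changes by $O(\eps K\varpi(j)\|\tilde\chi_j\phi\|_{C^2})$ when $\Xi$ is replaced by $\Xi^0$.

Put $\rho_j=\la u_j(s),\re^{-\ri q}\ra$, and define $\tilde\rho_j$ in the same way with $\Xi^0$. Since $\psi$ varies by $O(1/M)$ on each piece,
\begin{equation}\label{sumj}
 \rho=\sum_j\rho_j,\qquad \rho_\psi=\sum_j\psi(s_0,j)\rho_j+O(K),
\end{equation}
and likewise with tildes. We have $\int\partial_pu_j(s)\,\rd p=d_j$. The transport equation thus gives, first for smooth $Z$ and then by approximation,
\[
 \rd\rho_j=-\ri j\rho_j\,\rd s-\ri\la u_j(s),(p-j)\re^{-\ri q}\ra\,\rd s-\tfrac12d_j\,\rd Z .
\]
Multiply by $\re^{\ri\omega s}$ and integrate over an interval $I'\subset I$. For every real $\omega$ we obtain
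\begin{align*}
 \Big|\int_{I'}\re^{\ri\omega s}\rho_j\,\rd s\Big|&\lesssim\frac{K\varpi(j)}{1+|\omega-j|}\Big(1+\Big|\int_{I'}\re^{\ri\omega s}\rd Z\Big|\Big),\\
 \Big|\int_{I'}\re^{\ri\omega s}(\rho_j-\tilde\rho_j)\,\rd s\Big|&\lesssim\frac{K\varpi(j)}{1+|\omega-j|}\Big(\eps+\Big|\int_{I'}\re^{\ri\omega s}\delta\,\rd s\Big|\Big).
\end{align*}
The first bound also holds for $\tilde\rho_j$, with $W$ in place of $Z$.

Let $\Sigma(\omega)=\sum_{|j|\le2M^3}\varpi(j)/(1+|\omega-j|)$. Then $\Sigma\lesssim L$, and $\Sigma(\omega)\lesssim M/|\omega|$ for $|\omega|\ge M^6$. By Young's inequality, $\|\Sigma\|_{L^2}\lesssim L\sqrt M$. The bound on $\|\rho\|_I$ follows at once.

The other two bounds follow from \eqref{sumj} and Plancherel's formula. For the difference, the frequencies $|\omega|>M^6$ contribute $O(K^2)$ to the squared norm, because $|\delta|\lesssim M^2$. For $\tilde\rho_\psi$, use $\EE|\int_I\re^{\ri\omega s}\rd W|^2\le2$. \epf

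\section{The size of the clumps}\label{clumps}

We now show that a slice stays regular as long as its windows are quiet. Mixing controls the small scales in terms of the large-scale gradient, and the heat equation controls this gradient in terms of the small scales. The scheme is close in spirit to large-scale regularity in homogenization \cite{AL}.

\begin{proposition}\label{reg}
Fix a slice $a\in[0,t]$. Let $s_*$ be the right end of its first window which is not quiet, with $s_*=\infty$ if there is none. With overwhelming probability, $\tilde f(s)$ is regular for all $s\in[a,t]$ with $s<s_*$.
\end{proposition}
\bpf We argue on $\cW$, and all times are at most $t$ and less than $s_*$. Put
\[
 r=L^{16},\qquad T=r^2L^4,\qquad R=rL^3,\qquad K_0=(R^3L)^{1/2}=L^{29}.
\]
Write $o_j=o_j(\tilde f(s))$. For integers $|l|\le2M^3$ and for $c\in M^{-4}\ZZ\cap[0,M^2]$, define
\[
 e_l(p)=\frac1{\cosh((p-l)/R)},\qquad v=e_l(\tilde f-c),\qquad
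 \cE_{l,c}=\|v\|_w^2,\qquad \cD_{l,c}=\la(\mu w)(D)v,v\ra .
\]
Let $\cE_l=\min_c\cE_{l,c}$ and $\cO_l=\sum_je_l(j)^2o_j^2$. The function $\tau=e_l'/e_l$ is $O(1/R)$ with all its derivatives. Localization and \eqref{poinc} give
\begin{equation}\label{equiv}
 \cO_l\lesssim\cD_{l,c}+R^{-2}\cE_{l,c}\lesssim\cE_{l,c},\qquad
 \cE_{l,c}\lesssim\cO_l+\sum_je_l(j)^2|c_j-c|^2,
\end{equation}
where the $c_j$ are the local means of $\tilde f$.

\smallskip\emph{Step 1: a local energy inequality.}
Fix $l,c$ and drop them from the notation. Note that $\cE>0$, as $\tilde f$ is not constant. Inside a window,
\[
 \rd v=\big(-p\,\partial_qv+\tfrac12(\partial_p-\tau)^2v\big)\rd s-(\partial_p-\tau)v\,\rd B .
\]
By \eqref{drift}, the drift of $\cE$ is
\[
 \la(\cL w)(D)v,v\ra+2\la(w-w^\sharp)(D)\partial_pv,\tau v\ra+\la w(D)v,(\tau'+\tau^2)v\ra+\la w^\sharp(D)(\tau v),\tau v\ra .
\]
By \eqref{wprop}, the second term is $O(\sigma R^{-1}\sqrt{\cD\cE})$. So the drift is at most $-c_1\sigma\cD+CR^{-2}\cE$, for some $c_1>0$.

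The martingale part of $\rd\cE$ is the real part of
\[
 \big(-\la[w(D),\re^{\ri q}\partial_p]v,v\ra+2\la w(D)v,\re^{\ri q}\tau v\ra\big)\,\rd W .
\]
The commutator couples the modes $k$ and $k+1$, with a coefficient $O(\sigma w|\eta|/\la\xi\ra)$. One of these two modes is nonzero, so $|\eta|/\la\xi\ra\lesssim\sqrt{\mu(k,\eta)\mu(k+1,\eta)}$. The coefficient of $\rd W$ is thus $O(\sigma\cD+\cE/R)$. Since $\cD\le\cE$, we obtain
\[
 \rd\log\cE\le\Big(-c_1\sigma\frac\cD\cE+\frac C{R^2}\Big)\rd s+\rd X,\qquad
 \rd\la X\ra\lesssim\Big(\sigma^2\frac\cD\cE+\frac1{R^2}\Big)\rd s,
\]
where $X$ is a continuous martingale. At a jump, $v$ becomes $(e_l/e_l\circ\Psi^{-1})\,(v\circ\Psi^{-1})$. By Lemmas \ref{lyap} and \ref{jump}, $\log\cE$ increases by at most $C\eps$.

Write $X$ as a time-changed Brownian motion, whose clock stays below $M^3$. Apply the exponential martingale inequality from each point of a grid of mesh $1/M$ for this clock. With overwhelming probability, simultaneously for all $l$, $c$ and $s\le s'$,
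\[
 |X_{s'}-X_s|\le1+L^{3/2}\big(\la X\ra_{s'}-\la X\ra_s\big).
\]
The numbers $\sigma L^{3/2}$, $L^{3/2}T/R^2$ and $\eps T/h$ all tend to $0$. Hence, for $s\le s'\le s+T$,
\[
 \cE(s')\lesssim\cE(s)\exp\Big(-\frac{c_1\sigma}2\int_s^{s'}\frac\cD\cE\Big).
\]
Multiplying by $(\cD/\cE)(s')$ and integrating gives $\int_s^{s'}\cD\lesssim\cE(s)/\sigma$. Using \eqref{equiv} and choosing the best $c$ at time $s$, we get
\begin{equation}\label{cacc}
 \cE_l(s')\lesssim\cE_l(s),\qquad \int_s^{s'}\cO_l\lesssim\sigma^{-1}\cE_l(s)\qquad(s\le s'\le s+T).
\end{equation}

\smallskip\emph{Step 2: the large-scale gradient.}
Let $S$ be the infimum of the times at which $\cE_l>K_0^2\varpi(l)^2$ for some $l$. For $|i|>2M^3$ we have $o_i=0$. So by \eqref{equiv} and \eqref{cacc}, before $S$ and for every $i$,
\begin{equation}\label{boot}
 o_i\lesssim K_0\varpi(i),\qquad \int_Jo_i^2\,\rd s\lesssim\sigma^{-1}K_0^2\varpi(i)^2\quad\text{for intervals with }|J|\le T .
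\end{equation}
Let $\Gamma_u$ be the centred Gaussian density with variance $u$, and put $b_j(s)=\la\tilde f(s),\Gamma_{r^2}(\cdot-j)\ra$. We claim that, with overwhelming probability,
\begin{equation}\label{grad}
 |b_{j+1}(s)-b_j(s)|\lesssim\varpi(j)\quad\text{for all }j,
\end{equation}
for all $s<S$ outside a set of measure at most $1$. For $|j|>3M^3$ this is clear from the support of $\tilde f$.

For a Schwartz function $\phi(p)$, put $\phi_u=\Gamma_u*\phi$. It\^o's formula gives
\begin{equation}\label{duh}
 \la\tilde f(s)-g(s-a),\phi\ra=Y+\sum_{s_n\le s}\la\Delta_n,\phi_{s-s_n}\ra,\qquad
 Y=\RE\int_a^s\la\tilde f(s'),\re^{\ri q}\partial_p\phi_{s-s'}\ra\,\rd W(s'),
\end{equation}
where $\Delta_n$ is the jump at time $s_n$. Take $\phi=\Gamma_{r^2}(\cdot-j-1)-\Gamma_{r^2}(\cdot-j)$. Then $\la g,\phi\ra=O(\varpi(j))$. With $U=r^2+u$,
\[
 \|\partial_p\phi_u\|_{C^2([i-5,i+5])}\lesssim U^{-3/2}\re^{-|i-j|/\sqrt U}.
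\]
Here $U\lesssim M^2$, so a sum of $\varpi(i)$ against this exponential is $O(\sqrt U\,\varpi(j))$, and similarly for $\varpi^2$. By \eqref{jumpest} and \eqref{boot}, the jumps in \eqref{duh} contribute at most
\[
 C\eps^{1/3}K_0\varpi(j)\sum_n(r^2+s-s_n)^{-1}\lesssim\eps^{1/3}K_0h^{-1}L\,\varpi(j)\le\varpi(j).
\]
By \eqref{pair} and the Cauchy--Schwarz inequality,
\[
 \la Y\ra\lesssim\int_a^sU^{-5/2}\sum_io_i(s')^2\re^{-|i-j|/\sqrt U}\,\rd s',\qquad U=r^2+s-s' .
\]
Cut the integral into intervals of length $T$, and put $U_m=r^2+mT$. Then \eqref{boot} gives
\[
 \la Y\ra\lesssim\sigma^{-1}K_0^2\varpi(j)^2\sum_{m\ge0}U_m^{-5/2}U_{m+1}^{1/2}
 \lesssim\sigma^{-1}K_0^2\,r^{-5}T^{1/2}\varpi(j)^2=L^{-2}\varpi(j)^2 .
\]
For fixed $s$ and $j$, the probability that this bound holds while $|Y|>\varpi(j)$ is at most $2\exp(-L^2/C)$. A union bound over $j$, Fubini's theorem in $s$ and Markov's inequality prove \eqref{grad}.

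\smallskip\emph{Step 3: conclusion.}
The function $\chi_j-\Gamma_{r^2}(\cdot-j)$ has a primitive which is $O(\re^{-|p-j|/r})$, together with its derivatives. By \eqref{pair}, $|c_j-b_j|\lesssim\sum_i\re^{-|i-j|/r}o_i$. As $R\gg r$, Schur's test gives $\sum_je_l(j)^2|c_j-b_j|^2\lesssim r^2\cO_l$. Use \eqref{equiv} with $c$ the admissible value nearest to $b_l$. At every time when \eqref{grad} holds, we get
\begin{equation}\label{close}
 \cE_l\lesssim r^2\cO_l+R^3\varpi(l)^2 .
\end{equation}

Suppose that $S$ is finite. By right continuity, $\cE_l(S)\ge K_0^2\varpi(l)^2$ for some $l$. Initially $\cE_l(a)\lesssim R^3\varpi(l)^2=L^{-1}K_0^2\varpi(l)^2$, so \eqref{cacc} forces $S>a+T$. By \eqref{cacc} again, there is a time $s\in[S-T,S)$ at which \eqref{grad} holds and $\cO_l(s)\lesssim K_0^2\varpi(l)^2/(\sigma T)$. Then \eqref{cacc} and \eqref{close} give
\[
 \cE_l(S)\lesssim\cE_l(s)\lesssim\Big(\frac{r^2}{\sigma T}+\frac1L\Big)K_0^2\varpi(l)^2\lesssim L^{-1}K_0^2\varpi(l)^2 .
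\]
This is a contradiction for $M$ large. So \eqref{boot} holds throughout, and $CK_0\le K$. \epf

We can now close the loop between the beam and the field. Write
\[
 \|u\|=\|u\|_{H^{-1/8}},\qquad [u]=\|\nabla u\|_{H^{-9/8}},\qquad \theta^a(s)=\tilde f^a(s)-g(s-a).
\]

\begin{proposition}\label{quiet}
With overwhelming probability, all windows of all slices $a\in[0,t]$ are quiet. For each fixed $a$, with overwhelming probability $\tilde f^a$ is regular on $[a,t]$. Moreover, for $a\le s\le t$,
\begin{equation}\label{theta}
 \EE[\theta^a(s)]^2\lesssim K^2M,\qquad \EE\|\theta^a(s)\|^2\lesssim L^{-136}\,tM .
\end{equation}
The same bounds hold for left limits.
\end{proposition}
\bpf By Fubini's theorem and Markov's inequality, with overwhelming probability $\cW$ holds and the conclusion of Proposition \ref{reg} holds for all slices $b$ outside a set of measure $M^{-3}$. We work on this event.

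The quantity $\sup_a\|\delta^a\|_{[nh,s]\cap[a,t]}$ is continuous in $s$, since $\delta$ is bounded. Suppose that it reaches $\eps$ for the first time at some $s\in[nh,(n+1)h]$. Every non-exceptional slice $b\le s$ is then regular at the start of its current window. Lemma \ref{dens} gives $\|\rho^b\|_{[nh,s]\cap[b,t]}\lesssim KL$. For exceptional slices we use $|\rho^b|\lesssim M^2$. By \eqref{char} and \eqref{range},
\[
 \|\delta^a\|_{[nh,s]\cap[a,t]}\lesssim\beta\,(tKL+M^{-1})\lesssim L^{-369}.
\]
This is less than $\eps/2$, a contradiction. The first two claims follow.

Always $\|\theta^a\|_{L^2}^2\lesssim M^3$, so exceptional events do not affect \eqref{theta}. The first bound follows by summing $o_j^2\le K^2\varpi(j)^2$. For the second, Fourier analysis gives
\[
 \|\theta^a\|^2\lesssim[\theta^a]^2+\int_\RR\la\theta^a,\Gamma_1(\cdot-p)\ra^2\,\rd p .
\]
Apply \eqref{duh} with $\phi=\Gamma_1(\cdot-p)$. Now $\|\partial_p\phi_u\|_{C^2([i-5,i+5])}\lesssim U^{-1}\re^{-|i-p|/\sqrt U}$, with $U=1+u$. While $\tilde f$ is regular and the windows are quiet, $\la Y\ra\lesssim K^2L\,\varpi(p)^2$ and the jumps contribute $O(\eps^{1/3}Kh^{-1}\sqrt t\,\varpi(p))$. Stopping the martingale when its bracket exceeds this bound, we find
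\[
 \EE\|\theta^a\|^2\lesssim K^2M\,(L+\eps^{2/3}h^{-2}t)\lesssim L^{-136}tM .
\]
The argument applies without change to left limits. \epf

\section{Proofs of Theorems \ref{corr} and \ref{thm}}\label{proofs}

\bpf[Proof of Theorem \ref{corr}] In the notation of Section \ref{time}, we must compute $\RE\EE\int_b^t\rho^b\,\overline{\rho^0_\psi}\,\rd s$. Outside the overwhelming events of Proposition \ref{quiet}, all quantities estimated below are bounded by a power of $M$, so these exceptions are negligible.

Apply Lemma \ref{dens} on each of the $O(t/h)$ windows, to slice $0$ with the weight $\psi$ and to slice $b$ with the weight $1$. It shows that replacing both densities by $\tilde\rho^b$ and $\tilde\rho^0_\psi$ costs $O(\eps K^2L^2h^{-1}tM)$, which is negligible.

Let primes denote $\partial_p$, and put
\[
 \theta=\theta^0,\qquad u=\psi\theta,\qquad v=\theta^b,\qquad G_0=g'(s),\qquad G_b=g'(s-b).
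\]
Then $\hat u(1,0)=\tilde\rho^0_\psi$ and $\hat v(1,0)=\tilde\rho^b$. Inside a window,
\begin{align*}
 \rd u&=\big(\cA u+(\partial_s\psi+\tfrac12\psi'')\theta-(\psi'\theta)'\big)\rd s-(u'-\psi'\theta+\psi G_0)\,\rd B,\\
 \rd v&=\cA v\,\rd s-(v'+G_b)\,\rd B .
\end{align*}
We apply It\^o's formula to $\mathcal H=\la V(D)u,v\ra$. By \eqref{Vbound}, both $m=V$ and $m=V^\sharp$ satisfy $|m|\lesssim\la\xi\ra^{-2/3}$ and $|\eta m|\lesssim|\xi|\la\xi\ra^{-4/3}$. Hence, for any $u_1,u_2$,
\begin{equation}\label{Vmap}
 |\la m(D)u_1,u_2\ra|\lesssim\|u_1\|\,\|u_2\|,\qquad
 |\la m(D)u_1,u_2'\ra|\lesssim\|u_1\|\,[u_2],\qquad
 \|\nabla m(D)u_1\|_{H^{-1/2}}\lesssim[u_1].
\end{equation}
In particular the martingale part of $\mathcal H$ has a bounded integrand, and so has mean zero. By Lemma \ref{green}, the drift is
\[
 -\frac1\pi\RE\big(\tilde\rho^b\,\overline{\tilde\rho^0_\psi}\big)+\la V^\sharp(D)(\psi G_0),G_b\ra+\mathcal R,
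\]
where
\begin{align*}
 \mathcal R={}&\la V(D)((\partial_s\psi+\tfrac12\psi'')\theta),v\ra+\la V(D)(\psi'\theta),v'\ra-\la V^\sharp(D)(\psi'\theta),v'+G_b\ra\\
 &-\la V^\sharp(D)(\psi G_0)',v\ra-\la V^\sharp(D)u,G_b'\ra .
\end{align*}
The functions $G_0,G_b$ are $O(\sqrt M)$ in $L^2$, and their derivatives are $O(1/\sqrt M)$ in $L^2$. By \eqref{Vbound},
\[
 \la V^\sharp(D)(\psi G_0),G_b\ra=\frac\kappa2\int\psi G_0G_b\,\rd p+O(1).
\]
By \eqref{psi} and \eqref{Vmap},
\[
 |\mathcal R|\lesssim M^{-2}\|\theta\|\,\|v\|+M^{-1}\|\theta\|\,[v]+M^{-1/2}(\|\theta\|+\|v\|).
\]
As $t\le M^2$, \eqref{theta} gives $\EE|\mathcal R|\lesssim L^{-38}M$.

The two slices jump at the same times. If $\Delta^0,\Delta^b$ are their jumps, that of $\mathcal H$ is
\[
 \la\Delta^0,\psi V(D)v(s)\ra+\la\Delta^b,V(D)u(s-)\ra .
\]
By \eqref{jumpest}, \eqref{Vmap} and \eqref{theta}, its expected modulus is at most
\[
 C\eps^{1/3}K\sqrt M\,\big(K\sqrt M+M^{-1}\sqrt{tM}\big)\lesssim\eps^{1/3}K^2M .
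\]
All the jumps together thus contribute $O(\eps^{1/3}K^2h^{-1}tM)=O(L^{-38}tM)$. Finally, $\EE|\mathcal H|\lesssim L^{-136}tM$ at $s=b$ and at $s=t$. Integrating from $b$ to $t$ and taking expectations proves the theorem. \epf

\bpf[Proof of Theorem \ref{thm}] By stationarity we take $x=0$. Put $\varphi_u=\Gamma_u*\varphi$ and $\psi(s,p)=M\varphi_{t-s}'(p)$. This function satisfies \eqref{psi}. Since $\delta^0$ is adapted, It\^o's formula along the characteristics \eqref{char} gives the exact identity
\[
 \EE\la f^0(t)-g(t),\varphi\ra=\frac1M\RE\,\EE\int_0^t\delta^0\,\overline{\rho^0_\psi}\,\rd s
 =-\frac\beta M\int_0^t\RE\,\EE\int_b^t\rho^b\,\overline{\rho^0_\psi}\,\rd s\,\rd b .
\]
By Theorem \ref{corr}, this equals $\kappa\,\mathcal I+O(\beta t^2/L)$, where
\[
 \mathcal I=-\frac{\pi\beta}2\int_0^t\!\!\int_\RR\varphi_{t-s}'\,g'(s)\Big(\int_0^sg'(s')\,\rd s'\Big)\rd p\,\rd s .
\]

We turn to \eqref{QL}. Put $\lambda=\beta M^2\le1$, $\mathsf T=t/M^2$ and $P=p/M$. The substitution
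\[
 \Dql=\tfrac12+\pi\lambda\,\mathsf U(\mathsf T,P),\qquad \fql=M(F+\partial_P\mathsf U)
\]
reduces the system to
\[
 \partial_{\mathsf T}\mathsf U=(\tfrac12+\pi\lambda\mathsf U)(\partial_P^2\mathsf U+F'),\qquad \mathsf U(0)=0 .
\]
For $\mathsf T\le1$, the maximum principle keeps $\Dql$ between $\frac12\exp(\pm\pi\|F'\|_\infty)$. The equation is thus uniformly parabolic. By the classical theory in one space variable \cite{LSU}, it has a unique smooth solution, bounded in every $H^k(\rd P)$ uniformly in $\lambda$.

It follows that $\Dql-\frac12=O(\beta t)$ in every $H^k(\rd P)$. Duhamel's formula then gives $\fql'-g'=O(\beta t)$ in the same norms. Consequently
\[
 \Dql(s)-\tfrac12=\frac{\pi\beta}2\int_0^sg'(s')\,\rd s'+O(\beta^2t^2)\quad\text{in }L^2(\rd P),
\]
and
\[
 \la\fql(t)-g(t),\varphi\ra=-\int_0^t\!\!\int_\RR\varphi_{t-s}'\,(\Dql-\tfrac12)\,\fql'\,\rd p\,\rd s=\mathcal I+O(\beta^2t^3).
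\]
Since $\beta t\le L^{-400}$, this proves \eqref{mainest}.

For $\Phi(P)=P$ we have $\varphi'_u=1/M$. Plancherel's formula and $t\le M^2$ give
\[
 \mathcal I=-\frac{\pi\beta}{4M}\int_\RR\Big(\int_0^tg'(s)\,\rd s\Big)^2\rd p\le-\frac{\pi\beta t^2}4\,\|\Gamma_1*F'\|_{L^2}^2 .
\]
Finally $\la g(t),p\ra=\la f_0,p\ra$, which yields the statement on momentum. \epf

\section{Perspectives}\label{persp}

The proof identifies the diffusion coefficient felt by the beam. To first order in the growth exponent, and in the weak sense of \eqref{mainest}, it is
\[
 \frac12\Big(1+\kappa\,\pi\beta\int_0^t\partial_pg\,\rd s\Big),
\]
where quasilinear theory has $1$ in place of $\kappa$. The correction vanishes on a plateau, in agreement with \cite{EE08}. It is also compatible with the independence of velocities proved in \cite{EP}. A given pair of particles is rarely close, but the close pairs present at any instant radiate $\kappa-1$ times the coherent response. The formula can be tested numerically, by starting from a spectrum which is already strong and measuring the early deceleration of the beam.

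The main open problem is to let $\beta t$ be of order one. Our result excludes every power-law rate of convergence to \eqref{QL} in the standard scaling. It does not exclude convergence at a logarithmic or slower rate, although we do not expect it. The logarithms arise because we control the field at all times and velocities at once, while a Gaussian field has rare large fluctuations. We cannot rule out that the feedback turns these into large coherent structures when $\beta t$ is fixed.

Finally, the common group velocity is used twice. It makes the field adapted, and it lets successive slices add their radiation in phase. Strong enough dispersion should destroy this coherence and restore the quasilinear coefficient. Theorem \ref{thm} says nothing about that case, and the crossover between the two behaviours remains to be described.

\appendix
\section{Proof of Corollary \ref{cor}}

Fix $M$, $\beta$, $t$ and $\ell\ge t$. We show that the spatial average of $\int f(t)\varphi\,\rd p$ for \eqref{VW} converges, as $N\to\infty$ and then $n\to\infty$, to the corresponding average for \eqref{env} with $x\in\RR/\ell\ZZ$. The convergence is almost sure. Since $\varphi$ is bounded, it also holds in expectation. By Proposition \ref{exist}, the limiting solution at $(t,x)$ depends only on the initial field on $[x-t,x]$. Its law is therefore the same as on the line, and the corollary follows from Theorem \ref{thm}.

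\emph{The limit $N\to\infty$.} In the variables $q=y\bmod2\pi$ and $x=y/N\bmod\ell$, the phase of wave $m$ is $q+\omega_m(x-t)$. The characteristics are those of \eqref{env}, with the additional equation $\dot x=p/N$. The initial law of $(q,x)$ converges weakly to the uniform law on $\TT\times\RR/\ell\ZZ$.

The finitely many amplitudes $z_m$ are Lipschitz in time, uniformly in $N$. Along a subsequence on which they converge, the characteristics converge uniformly on compact sets. The limit solves \eqref{env} with $A$ and $\rho$ projected on the modes $|m|\le n$ in the field equation. This truncated system has a unique solution, by the Gronwall argument below, so the whole sequence converges.

\emph{The limit $n\to\infty$.} Let $z^{(n)}$, $\rho^{(n)}$, $A^{(n)}$ refer to the truncated system, and put
\[
 Z^{(n)}(t,x)=\int_0^tA^{(n)}(t',x)\,\rd t' .
\]
The part of $Z^{(n)}$ due to the initial amplitudes is a partial sum of the Fourier--Wiener series. It converges uniformly, almost surely \cite{Kahane}. The remaining part is
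\[
 \sum_{|m|\le n}\int_0^t\dot z^{(n)}_m(t'')\int_{t''}^t\re^{\ri\omega_m(x-t')}\,\rd t'\,\rd t'' .
\]
The inner integrals are $O(1/(1+|m|))$, so they are square summable in $m$. Also $\sum_m|\dot z^{(n)}_m|^2$ is bounded uniformly in $n$, by Bessel's inequality. Thus the $Z^{(n)}$ are uniformly bounded. With $Z$ and $\rho$ denoting the untruncated quantities,
\[
 \sup_x|Z^{(n)}-Z|(t)\le o(1)+C\int_0^t\|\rho^{(n)}-\rho\|_{L^2(\rd x)}\,\rd t' .
\]
On the other hand, \eqref{ode} with $j=0$ gives
\[
 \sup_x|\rho^{(n)}-\rho|(t)\le C\int_0^t\sup_x|Z^{(n)}-Z|\,\rd t' .
\]
Here $C$ depends on the realization and on the fixed parameters, but not on $n$. By Gronwall's lemma, $Z^{(n)}\to Z$ uniformly, and so the characteristics converge. \hfill$\square$

\begin{thebibliography}{99}\small
\bibitem{ALP} J.~C. Adam, G. Laval and D. Pesme, Reconsideration of quasilinear theory, \emph{Phys. Rev. Lett.} 43 (1979), 1671--1675.
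\bibitem{ACF} A. Agresti, W. Cooperman and P. Flynn, Stability of negative-regularity mixing and applications to stochastic fluids, arXiv:2611.03519.
\bibitem{AL} M. Avellaneda and F.-H. Lin, Compactness methods in the theory of homogenization, \emph{Comm. Pure Appl. Math.} 40 (1987), 803--847.
\bibitem{BB} C. Bardos and N. Besse, Diffusion limit of the Vlasov equation in the weak turbulent regime, arXiv:2110.05914.
\bibitem{BB2} C. Bardos and N. Besse, About the derivation of the quasilinear approximation in plasma physics, arXiv:2011.08085.
\bibitem{BBPS} J. Bedrossian, A. Blumenthal and S. Punshon-Smith, Almost-sure exponential mixing of passive scalars by the stochastic Navier--Stokes equations, arXiv:1905.03869.
\bibitem{BEEB} N. Besse, Y. Elskens, D.~F. Escande and P. Bertrand, Validity of quasilinear theory: refutations and new numerical confirmation, \emph{Plasma Phys. Control. Fusion} 53 (2011), 025012.
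\bibitem{BMP} R. Bonifacio, B.~W.~J. McNeil and P. Pierini, Superradiance in the high-gain free-electron laser, \emph{Phys. Rev. A} 40 (1989), 4467--4475.
\bibitem{CS} D.~W. Crews and U. Shumlak, On the validity of quasilinear theory applied to the electron bump-on-tail instability, arXiv:2202.13528.
\bibitem{DP} W.~E. Drummond and D. Pines, Nonlinear stability of plasma oscillations, \emph{Nuclear Fusion Suppl.} 3 (1962), 1049--1057.
\bibitem{Dupree} T.~H. Dupree, Theory of phase space density granulation in plasma, \emph{Phys. Fluids} 15 (1972), 334--344.
\bibitem{E12} Y. Elskens, Gaussian convergence for stochastic acceleration of $N$ particles in the dense spectrum limit, \emph{J. Stat. Phys.} 148 (2012), 591--605.
\bibitem{EE} Y. Elskens and D.~F. Escande, \emph{Microscopic Dynamics of Plasmas and Chaos}, Institute of Physics, Bristol, 2003.
\bibitem{EP} Y. Elskens and E. Pardoux, Diffusion limit for many particles in a periodic stochastic acceleration field, \emph{Ann. Appl. Probab.} 20 (2010), 2022--2039.
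\bibitem{EE08} D.~F. Escande and Y. Elskens, Self-consistency vanishes in the plateau regime of the bump-on-tail instability, arXiv:0807.1839.
\bibitem{FE} M.-C. Firpo and Y. Elskens, Kinetic limit of $N$-body description of wave-particle self-consistent interaction, \emph{J. Stat. Phys.} 93 (1998), 193--209.
\bibitem{GY} B. Gess and I. Yaroslavtsev, Stabilization by transport noise and enhanced dissipation in the Kraichnan model, arXiv:2104.03949.
\bibitem{Kahane} J.-P. Kahane, \emph{Some Random Series of Functions}, 2nd ed., Cambridge University Press, 1985.
\bibitem{KP} H. Kesten and G.~C. Papanicolaou, A limit theorem for stochastic acceleration, \emph{Comm. Math. Phys.} 78 (1980), 19--63.
\bibitem{LSU} O.~A. Ladyzhenskaya, V.~A. Solonnikov and N.~N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., 1968.
\bibitem{LP84} G. Laval and D. Pesme, Self-consistency effects in quasilinear theory: a model for turbulent trapping, \emph{Phys. Rev. Lett.} 53 (1984), 270--273.
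\bibitem{LP99} G. Laval and D. Pesme, Controversies about quasilinear theory, \emph{Plasma Phys. Control. Fusion} 41 (1999), A239--A246.
\bibitem{LD} Y.-M. Liang and P.~H. Diamond, Revisiting the validity of quasilinear theory, \emph{Phys. Fluids B} 5 (1993), 4333--4340.
\bibitem{LTZ} D. Luo, B. Tang and G. Zhao, An elementary approach to mixing and dissipation enhancement by transport noise, arXiv:2402.07484.
\bibitem{PV} F. Poupaud and A. Vasseur, Classical and quantum transport in random media, \emph{J. Math. Pures Appl.} 82 (2003), 711--748.
\bibitem{Sus} H.~J. Sussmann, On the gap between deterministic and stochastic ordinary differential equations, \emph{Ann. Probab.} 6 (1978), 19--41.
\bibitem{TDM} S.~I. Tsunoda, F. Doveil and J.~H. Malmberg, Experimental test of quasilinear theory, \emph{Phys. Fluids B} 3 (1991), 2747--2757.
\bibitem{VVS} A.~A. Vedenov, E.~P. Velikhov and R.~Z. Sagdeev, Quasilinear theory of plasma oscillations, \emph{Nuclear Fusion Suppl.} 2 (1962), 465--475.
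\end{thebibliography}

\end{document}
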